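\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{comment}{Comment}[section]}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\umu}{\underline{\mu}}
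\newcommand{\omu}{\overline{\mu}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\title{Hausdorff measures of the level sets of L\'evy trees:\\ all levels and all gauges.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duhalde proved that, at all levels simultaneously, the local time measure of the Brownian tree is one half of the Hausdorff measure of the level set for the gauge $r\log\log 1/r$. We extend this to every compact L\'evy tree and every gauge function $g$: there is a deterministic $c\in[0,\infty]$ such that, almost everywhere and at every level $a$, the $g$-Hausdorff measure of the level set is $c$ times the left limit of the local time at $a$. For the gauge $r\log\log 1/r$ we find $c=2/\beta$ whenever the branching mechanism $\psi$ has a quadratic coefficient $\beta>0$. Under a mild growth condition, which cannot be dropped, some gauge has $0<c<\infty$ if and only if $\limsup_{\lambda\to\infty}\lambda\psi'(\lambda)/\psi(\lambda)=2$. For stable trees we prove the integral test conjectured by Duquesne and Le Gall, uniformly in the level.
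\end{abstract}

\section{Introduction.}

L\'evy trees were introduced by Le Gall and Le Jan \cite{LGLJ} to describe the genealogy of continuous-state branching processes. They include the Brownian tree and the stable trees. Each level set $\cT(a)$ of such a tree carries a local time measure $\ell^a$, and one may ask whether $\ell^a$ is a Hausdorff measure. For the Brownian tree and a fixed level, Duquesne and Le Gall \cite{DuLG06} showed that it is, with the gauge $g_0(r)=r\log\log 1/r$. Adapting Perkins' work on super-Brownian motion \cite{Per88,Per89}, Duhalde \cite{Duh} found the constant and showed that no level is exceptional:
\begin{equation}\label{duhalde}
\N\textrm{-a.e.}\quad \forall a\in(0,\infty)\qquad \ell^a=\tfrac12\,\cH_{g_0}(\,\cdot\cap\cT(a)).
\end{equation}

Less is known beyond the Brownian case. Consider the stable tree of index $\gamma\in(1,2)$, a fixed level $a$ below its height, and a continuous doubling gauge $g$. By \cite{DuLG06}, $\cH_g(\cT(a))=\infty$ if $\int_0 g^{1-\gamma}<\infty$, and $\cH_g(\cT(a))=0$ if $g(r)=(r\log 1/r)^{1/(\gamma-1)}(\log\log 1/r)^u$ with $u<0$. It is conjectured there that the measure vanishes whenever the integral diverges. Duquesne \cite{Du10} proved that no regularly varying gauge gives a positive finite measure. Balan\c{c}a \cite{Bal} obtained the Hausdorff dimension of all level sets of the stable tree simultaneously. We know of no analogue of (\ref{duhalde}) for another L\'evy tree. In this paper we show that the absence of exceptional levels requires no assumption on the tree or on the gauge.

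\medskip
We first fix the setting. A \emph{branching mechanism} is a function
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\chi(\lambda x)\,\pi(\ddr x),\qquad \chi(x)=e^{-x}-1+x,$$
where $\alpha,\beta\geq0$ and $\int(x\wedge x^2)\pi(\ddr x)<\infty$. We always assume Grey's condition $\int^\infty\ddr u/\psi(u)<\infty$, which expresses the compactness of the tree. We define $\phi$, $u_t$ and $v$ by
$$\phi(\lambda)=\frac{\psi(\lambda)}{\lambda},\qquad \int_{u_t(\lambda)}^{\lambda}\frac{\ddr u}{\psi(u)}=t,\qquad \int_{v(t)}^{\infty}\frac{\ddr u}{\psi(u)}=t .$$
Let $(\cT,d,\rho)$ be the rooted real tree coded by the $\psi$-height process under its excursion measure $\N$; see \cite{DuLG02,DuLG05}. We write $h(\cT)$ for its height and $\cT(a)=\{\sigma: d(\rho,\sigma)=a\}$. The local time $\ell^a$ is a finite measure on $\cT(a)$, and we take the version for which $a\mapsto\ell^a$ is weakly c\`adl\`ag. Its left limit is denoted by $\ell^{a-}$. The two measures differ only at the countably many levels of the branch points of infinite degree, where $\ell^a-\ell^{a-}$ is a point mass \cite[Theorem 4.7]{DuLG05}. The tree in (\ref{duhalde}) corresponds to $\psi(\lambda)=\lambda^2$, and then $\ell^{a-}=\ell^a$ for all $a$.

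A \emph{gauge} is a nondecreasing function $g$ on $[0,\infty)$, positive on $(0,\infty)$, with $g(0)=g(0+)=0$. We assume neither continuity nor doubling. Formulas such as that of $g_0$ are meant for small $r$. For $\delta\in(0,\infty]$ we set
$$\cH^{(\delta)}_g(A)=\inf\Big\{\sum_i g(\diam E_i)\,;\ A\subset\bigcup_i E_i,\ \diam E_i<\delta\Big\},\qquad \cH_g=\lim_{\delta\downarrow0}\cH_g^{(\delta)},$$
the coverings being countable. The quantity $\cH_g^{(\infty)}(A)$ is the \emph{content} of $A$. Here is our main result.

\begin{thm}\label{main}
For every $\psi$ as above and every gauge $g$, the limit
$$c=c(\psi,g)=\lim_{r\downarrow0}\N\big[\cH_g^{(\infty)}(\cT(r))\big]$$
exists in $[0,\infty]$, and the following holds.
\begin{itemize}
\item[(i)] If $c<\infty$, then
$$\N\textrm{-a.e.}\quad\forall a\in(0,\infty)\qquad \cH_g(\,\cdot\cap\cT(a))=c\,\ell^{a-}.$$
\item[(ii)] If $c=\infty$, then $\N$-a.e., for all $a>0$ and all open $O$ with $\ell^{a-}(O)>0$, one has $\cH_g(O\cap\cT(a))=\infty$. In particular $\cH_g(\cT(a))=\infty$ for all $a\in(0,h(\cT))$.
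\end{itemize}
\end{thm}

We call $g$ \emph{exact} if $0<c(\psi,g)<\infty$. The next statement contains (\ref{duhalde}).

\begin{thm}\label{quadratic}
If $\beta>0$, then $c(\psi,g_0)=2/\beta$, whatever $\alpha$ and $\pi$. Thus
$$\N\textrm{-a.e.}\quad\forall a\in(0,\infty)\qquad \ell^{a-}=\tfrac{\beta}{2}\,\cH_{g_0}(\,\cdot\cap\cT(a)).$$
\end{thm}

To decide when an exact gauge exists, let $\underline p$ and $\overline p$ be the lower and upper limits of $\lambda\psi'(\lambda)/\psi(\lambda)$ as $\lambda\to\infty$. They lie in $[1,2]$. We also use the condition
\begin{equation}\label{growth}
\liminf_{r\to0}\frac{\log v(r)}{\log 1/r}<\infty ,
\end{equation}
which holds as soon as $\psi(\lambda)\geq\lambda^{1+\veps}$ for some $\veps>0$ and all large $\lambda$.

\begin{thm}\label{classif}
\begin{itemize}
\item[(i)] If $\overline p<2$, there is no exact gauge. If moreover $\underline p>1$, then $c(\psi,g)=\infty$ when $\int_0\phi(1/g(r))\,\ddr r$ converges and $c(\psi,g)=0$ when it diverges.
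\item[(ii)] If $\overline p=2$ and (\ref{growth}) holds, there is a continuous exact gauge.
\item[(iii)] There exists $\psi$ with $\overline p=2$ for which there is no exact gauge.
\end{itemize}
\end{thm}

\begin{cor}\label{stable}
Let $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$, and let $g$ be a gauge. Then $\N$-a.e., for all $a\in(0,h(\cT))$,
$$\cH_g(\cT(a))=\infty\ \textrm{ if }\int_0\frac{\ddr r}{g(r)^{\gamma-1}}<\infty,\qquad \cH_g(\cT(a))=0\ \textrm{ otherwise.}$$
\end{cor}

This proves the conjecture of \cite{DuLG06} on level sets. The companion conjecture, on the whole stable tree, follows from the same estimates (Proposition \ref{whole}).

\begin{comment}
When $\pi\neq0$, the left limit cannot be replaced by $\ell^a$ in Theorem \ref{quadratic}, since Hausdorff measures have no atoms.
\end{comment}

\begin{comment}
Theorem \ref{classif} has discrete relatives. Watanabe \cite{Wat} characterised the Galton--Watson trees whose boundary has an absolutely continuous exact Hausdorff measure, in terms of dominated variation. The condition $\overline p=2$ says that $\psi$ is partially attracted to $\lambda^2$, which recalls Kesten's criterion for a generalised law of the iterated logarithm \cite{Kes}. When $\overline p=2$ and (\ref{growth}) fails, we have no explicit criterion for the existence of an exact gauge.
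\end{comment}

\begin{comment}
From \cite{Per88,Per89,Duh} we take the idea of handling all levels through grids adapted to each scale. These papers then estimate densities of a natural measure, whereas we follow the cost of an optimal covering. That this cost is a minimal cut in a tree is classical (see \cite{Fal,Pem}). Its fluctuations are controlled by the inequality of Boucheron, Lugosi and Massart \cite{BLM} for self-bounding functions; see \cite{Von} for the link with submodular functions. The remaining difficulty is to show that rounding levels to the grids does not change the constant. This is the role of Lemmas \ref{commute} and \ref{stability}.
\end{comment}

Section \ref{secgeom} contains deterministic facts on coverings. Section \ref{secprelim} recalls the properties of L\'evy trees that we need and sets up the main estimates. Theorem \ref{main} is proved in Section \ref{secmain}, by combining a lower bound (Theorem \ref{lower}) and an upper bound (Theorem \ref{upper}). Section \ref{secconst} deals with the value of $c(\psi,g)$. Throughout, we write $G(r)=g(2r)$.

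\section{Coverings of the level sets of real trees.}\label{secgeom}

\subsection{Cells.}\label{seccells}

Let $(T,d,\rho)$ be a compact rooted real tree. For $t>0$, let $\cS_t$ be the set of \emph{subtrees above $t$}, that is, the closures of the connected components of $\{\sigma:d(\rho,\sigma)>t\}$. Each of them is a compact real tree rooted at a point of $T(t)$.

Let $0<t<a$. The nonempty sets $S\cap T(a)$, $S\in\cS_t$, are called \emph{$t$-cells}. They form a finite partition of $T(a)$ into compact, hence relatively open, sets. Two points of $T(a)$ lie in the same $t$-cell if and only if their distance is less than $2(a-t)$. So every $t$-cell has diameter less than $2(a-t)$, and every subset of $T(a)$ with diameter less than $2(a-t)$ lies in a $t$-cell. Consequently
\begin{equation}\label{split}
\cH_g^{(2s)}(T(a))=\sum_{S\in\cS_{a-s}}\cH_g^{(\infty)}(S\cap T(a)),\qquad 0<s<a .
\end{equation}

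Cells are pairwise nested or disjoint. Those with rational $t$, together with $T(a)$, form a base of the topology of $T(a)$. Every subset of positive diameter lies in a member of this base with the same diameter. Single points can be enlarged to cells at an arbitrarily small total cost, because $g(0+)=0$. By compactness, the content of $T(a)$ is therefore an infimum over \emph{finite} coverings by members of this base. In particular it is a measurable function of the tree.

\subsection{Minimal cuts.}

A \emph{list} $\bt$ is a sequence of levels $0<t_1<\dots<t_k$, where each $t_i$ comes with a \emph{price} $z_i>0$. Let $x:\cS_{t_k}\to[0,\infty)$ have finite support. Give each $S\in\cS_{t_k}$ the value $z_k\wedge x(S)$. Then, for $i=k-1,\dots,1$, give each $S\in\cS_{t_i}$ the minimum of $z_i$ and the sum of the values of the members of $\cS_{t_{i+1}}$ contained in $S$. We denote by $\Phi_\bt(x)$ the sum of the values over $\cS_{t_1}$.

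\begin{lem}\label{cut}
\begin{itemize}
\item[(i)] Let $E\subset\cS_{t_k}$ be finite. Then $\Phi_\bt(z_k\un_E)$ is the least total price of a family in $\bigcup_i\cS_{t_i}$ such that each member of $E$ is contained in a member of the family. Here a member of $\cS_{t_i}$ costs $z_i$.
\item[(ii)] The function $\Phi_\bt$ is nondecreasing and concave. If $x^S$ is obtained from $x$ by setting $x(S)$ to $0$, then
$$0\leq\Phi_\bt(x)-\Phi_\bt(x^S)\leq z_k,\qquad \sum_S\big(\Phi_\bt(x)-\Phi_\bt(x^S)\big)\leq\Phi_\bt(x).$$
\end{itemize}
\end{lem}

\pf For $(i)$, argue by induction: a subtree is either selected itself or treated through its subtrees at the next level. All properties in $(ii)$ hold for the functions $z_k\wedge x(S)$. They are preserved by sums of functions of disjoint sets of variables, and by the operation $f\mapsto z\wedge f$. Only the last inequality under this last operation needs checking. If $f(x)\leq z$, nothing changes. Otherwise each decrement $D_S=f(x)-f(x^S)$ becomes $(D_S-(f(x)-z))_+$. If one of these is positive, their sum is at most $f(x)-(f(x)-z)=z$. \cqfd

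\section{Preliminary results on L\'evy trees.}\label{secprelim}

\subsection{Basic facts.}

We refer to \cite[Chapter 1]{DuLG02} and \cite[Sections 3 and 4]{DuLG05} for the following facts. Put $L_t=\ell^t(\cT)$. For $t,\lambda>0$,
$$\N\big[1-e^{-\lambda L_t}\big]=u_t(\lambda),\qquad \N[L_t]=e^{-\alpha t},\qquad \N(L_t>0)=\N(h(\cT)>t)=v(t).$$
Let $\cG_t$ be the sigma-field generated by the height process below level $t$. It determines the tree up to level $t$ and the measure $\ell^t$. Conditional expectations given $\cG_t$ are understood on $\{h(\cT)>t\}$. The \emph{branching property} states that, given $\cG_t$, the pairs (root of $S$, $S$) for $S\in\cS_t$ form a Poisson point measure with intensity $\ell^t\otimes\N$.

For fixed $t$, $\N$-a.e.\ and for all $b>0$, the restriction of $\ell^{t+b}$ to $S\in\cS_t$ is the local time of $S$ at level $b$. This holds for rational $b$ by the approximation of local times, and extends by right-continuity. After any positive time, $L$ is a branching process with mechanism $\psi$, absorbed at $0$ at time $h(\cT)$. It is a nonnegative supermartingale, so $L_{a-}>0$ for all $a\in(0,h(\cT))$. It has no fixed discontinuity.

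The function $\phi$ is nondecreasing and tends to $\infty$, and $\phi(\lambda)/\lambda$ is nonincreasing. Applying this to the derivatives of $\log u_t$ and $1/u_t$, and to the definition of $v$, gives
\begin{equation}\label{ubounds}
\lambda e^{-t\phi(\lambda)}\leq u_t(\lambda)\leq\frac{\lambda}{1+t\phi(\lambda)},\qquad t\,\phi(v(t))\geq1 .
\end{equation}

\subsection{The concave order.}

Let $\cC$ be the set of continuous, concave, nondecreasing functions on $[0,\infty)$ that vanish at $0$. By Jensen's inequality, $t\mapsto\N[f(L_t)]$ is nonincreasing for $f\in\cC$.

In this subsection, $\nu$ and $\nu'$ are finite measures on $(0,\infty)$ with finite first moment, and $\langle\nu\rangle=\int x\,\nu(\ddr x)$. We write $\nu\preceq\nu'$ if $\int f\ddr\nu\leq\int f\ddr\nu'$ for all $f\in\cC$. By monotone approximation, it is enough to test the functions $x\wedge z$, $z>0$. Let $X(\nu)$ be a compound Poisson variable with L\'evy measure $\nu$, defined under an auxiliary probability $\P$.

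We use two operations. The measure $C_y\nu$ is the image of $\nu$ under $x\mapsto x\wedge y$. The measure $U_t\nu$ is defined by $U_0\nu=\nu$ and, for $t>0$ and $f(0)=0$, by
$$\int f\,\ddr(U_t\nu)=\N\big[\E f(X(L_t\nu))\big].$$
Thus $\int(1-e^{-\theta x})\,U_t\nu(\ddr x)=u_t\big(\int(1-e^{-\theta x})\,\nu(\ddr x)\big)$. The following identities are immediate:
\begin{equation}\label{identities}
U_sU_t=U_{s+t},\qquad C_yU_tC_y=C_yU_t,\qquad C_yU_t(\lambda\delta_y)=u_t(\lambda)\delta_y .
\end{equation}

\begin{lem}\label{order}
\begin{itemize}
\item[(i)] If $\nu\preceq\nu'$, then $\E f(X(\nu))\leq\E f(X(\nu'))$ for all $f\in\cC$. The operations $U_t$ and $C_y$ preserve $\preceq$.
\item[(ii)] One has $U_t(\theta\nu)\preceq\theta\,U_t\nu$ for $\theta\geq1$, and $U_t\nu\preceq U_s\nu$ for $s\leq t$.
\item[(iii)] If $\nu$ is carried by $(0,y]$, then $\langle C_yU_t\nu\rangle\geq y\,u_t(\langle\nu\rangle/y)$.
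\end{itemize}
\end{lem}

\pf Put $\nu_s=(1-s)\nu+s\nu'$. The derivative of $\E f(X(\nu_s))$ is
$$\int\E\big[f(X(\nu_s)+x)-f(X(\nu_s))\big]\,(\nu'-\nu)(\ddr x),$$
and the integrand, as a function of $x$, belongs to $\cC$. This gives $(i)$. The same computation shows that $s\mapsto\E f(X(s\nu))$ is concave, with slope $\int f\ddr\nu$ at $0$. This yields the first part of $(ii)$. Since $\N[L_t]\leq1$, it also yields $U_t\nu\preceq\nu$, and the second part follows from (\ref{identities}). For $(iii)$, concavity gives $(\langle\nu\rangle/y)\delta_y\preceq\nu$, and we apply $(i)$ and (\ref{identities}). \cqfd

The next lemma says that raising a price can be compensated by waiting longer. The estimate does not depend on $\psi$ or on $\nu$.

\begin{lem}\label{commute}
Let $\nu$ be carried by $(0,y]$. Let $y\leq y'\leq2y$, $s>0$, $\eta\in(0,1]$ and $t\geq7s/\eta$. Then
$$C_{y'}U_t\nu\preceq(1+\eta)\,C_yU_s\nu .$$
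\end{lem}

\pf We test against $x\wedge z$. For $z\leq y$, the inequality follows from $U_t\nu\preceq U_s\nu$. Let $z>y$ and $\lambda=\langle\nu\rangle/y$. By Lemma \ref{order} $(iii)$, the right-hand side is at least $(1+\eta)y\,u_s(\lambda)$. Since $x\wedge y'\leq\min\big(x,4y(1-e^{-x/y})\big)$, the left-hand side is at most $y\min(\lambda,4u_t(\lambda))$.

Put $w=u_s(\lambda)$. If $\lambda\leq(1+\eta)w$, we are done. Otherwise, as $\psi(u)/u^2$ is nonincreasing,
$$s\geq\int_w^{(1+\eta)w}\frac{\ddr u}{\psi(u)}\geq\frac{w^2}{\psi(w)}\int_w^{(1+\eta)w}\frac{\ddr u}{u^2}\geq\frac{\eta}{2\phi(w)}.$$
Hence $(t-s)\phi(w)\geq3$, and (\ref{ubounds}) gives $u_t(\lambda)=u_{t-s}(w)\leq w/4$. \cqfd

\subsection{Estimates.}

We say that a function $Z$ of finite point configurations is \emph{$y$-self-bounding} if $Z(\emptyset)=0$ and, for every configuration $\Pi$, the decrements $Z(\Pi)-Z(\Pi-\delta_x)$, $x\in\Pi$, lie in $[0,y]$ and have sum at most $Z(\Pi)$. This class is stable under averages. It is also stable under finite maxima: bound the decrements of the maximum by those of a function that attains it at $\Pi$.

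We use the following theorem \cite{BLM}. Let $Z\geq0$ be a function of finitely many independent variables. Suppose that there are functions $Z_i$, not depending on the $i$-th variable, with $0\leq Z-Z_i\leq1$ and $\sum_i(Z-Z_i)\leq Z$. Then $\E e^{\theta Z}\leq\exp((e^\theta-1)\E Z)$ for all real $\theta$.

A Poisson point measure with finite intensity is a limit in total variation of sums of $k$ independent slots, each empty or containing one point. A $y$-self-bounding function is at most $y$ times the number of points, which provides uniform integrability. So such a function of a Poisson measure satisfies
\begin{equation}\label{blm}
\E e^{\theta Z/y}\leq\exp\big((e^\theta-1)\E Z/y\big),\qquad\theta\in\mathbb R .
\end{equation}

\begin{lem}\label{conc}
Let $Z$ be a $y$-self-bounding function of a Poisson point measure with finite intensity. Let $M\geq0$ and $\eta\in(0,1)$, with $y\log(2/\eta)\leq\eta^2$.
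\begin{itemize}
\item[(i)] If $\E Z\geq M$, then $\P\big(Z<(1-\eta)M-\eta\big)\leq e^{-\eta^2/y}$.
\item[(ii)] If $\P\big(Z>(1+\eta)M\big)\leq1/(1+\eta)$, then $\P\big(Z>e^{2\eta}(M+2\eta)\big)\leq e^{-\eta^2/y}$.
\end{itemize}
\end{lem}

\pf Point $(i)$ follows from Markov's inequality, (\ref{blm}) with $\theta=-\eta$, and $1-e^{-\eta}\geq\eta(1-\eta)$. Under the assumption of $(ii)$, we have $\E e^{-\eta Z/y}\geq\frac\eta2e^{-\eta(1+\eta)M/y}$. By (\ref{blm}), this gives
$$(1-e^{-\eta})\E Z\leq\eta(1+\eta)M+\eta^2.$$
By (\ref{blm}) with $\theta=\eta$, outside an event of probability at most $e^{-\eta^2/y}$,
$$Z\leq\eta^{-1}(e^\eta-1)\E Z+\eta\leq e^\eta\big((1+\eta)M+\eta\big)+\eta\leq e^{2\eta}(M+2\eta).$$
\cqfd

\paragraph{Averaged cuts.} Let $\bt$ be a deterministic list with last level $t_k$, and let $t>t_k$. Given the tree, let $X_S$, $S\in\cS_{t_k}$, be independent and distributed as $X(\ell^t(S)\nu)$. Only finitely many are nonzero. We set
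$$M(\bt;t,\nu)=\E\,\Phi_\bt\big((X_S)_S\big),$$
where the expectation is over the $X_S$ only. For the empty list we set $M(\emptyset;t,\nu)=L_t\langle\nu\rangle$. We write $(\bt,t)$ for the list extended by the level $t$, with a price $y$. Finally, $\un_{\{h>e\}}$ denotes the function $S\mapsto\un_{\{h(S)>e\}}$.

\begin{lem}\label{averaged}
The variable $M(\bt;t,\nu)$ is $\cG_t$-measurable and nondecreasing in $\nu$ for $\preceq$. For $t'>t$ and $e>0$,
\begin{align}
\N\big[M(\bt;t',\nu)\mid\cG_t\big]&=M(\bt;t,U_{t'-t}\nu),\label{m1}\\
\N\big[M((\bt,t);t',\nu)\mid\cG_t\big]&=M(\bt;t,C_yU_{t'-t}\nu),\label{m2}\\
\N\big[\Phi_{(\bt,t)}(y\un_{\{h>e\}})\mid\cG_t\big]&=M(\bt;t,v(e)\delta_y).\label{m3}
\end{align}
Given $\cG_t$, the variables $\Phi_{(\bt,t)}(y\un_{\{h>e\}})$ and $\max_{t'\in D}M((\bt,t);t',\nu)$, for any finite $D\subset(t,\infty)$, are $y$-self-bounding functions of a Poisson point measure with finite intensity.
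\end{lem}

\pf Measurability is clear. For monotonicity, change the variables $X_S$ one at a time and use Lemmas \ref{cut} $(ii)$ and \ref{order} $(i)$.

Attach to each $S'\in\cS_t$ an independent mark distributed as $X(\ell^{t'}(S')\nu)$. By the branching property, given $\cG_t$, the roots of the subtrees with nonzero marks, together with these marks, form a Poisson measure with intensity $\ell^t\otimes U_{t'-t}\nu$. Summing the marks inside each $S\in\cS_{t_k}$ gives (\ref{m1}). Capping them at $y$ before summing gives (\ref{m2}). The marks $y\un_{\{h(S')>e\}}$ give (\ref{m3}).

The variables in the last assertion depend only on the subtrees above $t$ that are higher than $e$, respectively than $\min D-t$. These form a Poisson measure with finite intensity. Deleting one of them sets its mark to $0$. We conclude by Lemma \ref{cut} $(ii)$ and the stability under averages and maxima. \cqfd

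\section{Proof of Theorem \ref{main}.}\label{secmain}

We construct a constant $c^*\in[0,\infty]$ in Section \ref{secmodels} and prove the two following statements.

\begin{thm}\label{lower}
$\N$-a.e., for all $a>0$ such that $L_{a-}>0$, one has $\cH_g(\cT(a))\geq c^*L_{a-}$.
\end{thm}

\begin{thm}\label{upper}
If $c^*<\infty$, then $\N$-a.e., for all $a>0$, one has $\cH_g(\cT(a))\leq c^*L_{a-}$.
\end{thm}

\subsection{Two discrete models.}\label{secmodels}

We set
$$y_j=j^{-7},\qquad\eta_j=j^{-2},\qquad\veps_j=2^{-j^2},\qquad\tau_n=\sum_{j\geq n}\eta_j,\qquad r_j=\sup\{r\leq1:G(r)\leq y_j\}.$$
All indices are at least $10$, and so large that $y_j<G(1)$. The $r_j$ are positive, nonincreasing and tend to $0$. We have $G\leq y_j$ on $[0,r_j)$ and $G>y_j$ on $(r_j,\infty)$. Lemma \ref{conc} applies with $(y,\eta)=(y_j,\eta_j)$, and its error term is $e^{-j^3}$.

To cover $\cT(a)$, we may buy subtrees above level $a-r_j$ at price $y_j$. We shall round these levels to the grid $\veps_j\mathbb Z$. The mesh depends on the price and not on $r_j$; this is what allows arbitrary gauges.

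Fix $n\leq K$. Put $d_j=r_j-r_{j+1}$ for $n\leq j<K$ and $d_K=r_K$, and let
$$d_j^+=d_j+2\veps_j,\qquad d_j^-=(d_j-\veps_j)_+.$$
We define, by backward induction on $j\in\{n,\dots,K\}$,
\begin{align*}
\unu_K&=v(d_K^+)\delta_{y_K},&\unu_j&=C_{y_j}U_{d_j^+}\unu_{j+1},&\umu_{n,K}&=\langle\unu_n\rangle,\\
\onu_K&=v(d_K^-)\delta_{y_K},&\onu_j&=C_{y_j}U_{d_j^-}\onu_{j+1},&\omu_{n,K}&=\langle\onu_n\rangle.
\end{align*}
The second line is defined only when $r_K>\veps_K$. If there are infinitely many such $K$, let $\cK$ be their set and put $\mu_n=\liminf_{K\in\cK}\omu_{n,K}$. Otherwise let $\cK$ be the set of all indices and put $\mu_n=\infty$. In both cases we set
$$c^*=\liminf_{n\to\infty}\mu_n .$$

\begin{lem}\label{stability}
There is a sequence $\theta_n\to1$ such that $\liminf_{K\in\cK}\umu_{n,K}\geq\theta_n(n\wedge\mu_n)$ for all large $n$.
\end{lem}

\pf Suppose first that $r_K>\veps_K$. We show by backward induction that
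\begin{equation}\label{induct}
C_{y_j}U_{4\veps_j}\onu_j\preceq e^{\tau_{j+1}}\unu_j,\qquad n\leq j\leq K,
\end{equation}
using only that $d_j^+\leq d_j^-+3\veps_j$. For $j=K$, the left-hand side is $v(d_K^-+4\veps_K)\delta_{y_K}$, so (\ref{induct}) holds. Assume it holds for some $j>n$, and put $i=j-1$. Since $j\geq11$, we have $y_i\leq2y_j$ and $\veps_i\geq28\veps_j/\eta_j$. By (\ref{identities}) and Lemmas \ref{order} and \ref{commute},
\begin{align*}
C_{y_i}U_{4\veps_i}\onu_i=C_{y_i}U_{4\veps_i+d_i^-}\onu_j
&\preceq C_{y_i}U_{d_i^+}\big(C_{y_i}U_{\veps_i}\onu_j\big)\\
&\preceq(1+\eta_j)\,C_{y_i}U_{d_i^+}\big(C_{y_j}U_{4\veps_j}\onu_j\big)\preceq e^{\tau_j}\unu_i .
\end{align*}
This proves (\ref{induct}). Take first moments at $j=n$. By Lemma \ref{order} $(iii)$ and (\ref{ubounds}),
$$\umu_{n,K}\geq e^{-\tau_n}y_n\,u_{4\veps_n}\Big(\frac{n\wedge\omu_{n,K}}{y_n}\Big)\geq\theta_n(n\wedge\omu_{n,K}),\qquad\theta_n=e^{-\tau_n-4\veps_n\phi(n^8)}.$$
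Since $\phi(n^8)\leq n^8\phi(1)$, we have $\theta_n\to1$.

It remains to treat the case where $r_j\leq\veps_j$ for all $j\geq n$. Then all $d_j^-$ vanish. Replace $d_K^-$ by any $e>0$. The argument above still applies, and $\onu_n=v(e)\delta_{y_K}$. Letting $e\to0$ gives $\umu_{n,K}\geq\theta_nn$. \cqfd

It is enough to prove Theorems \ref{lower} and \ref{upper} for $a\in[1/A,A]$, where $A\geq2$ is a fixed integer, under the probability $\N(\,\cdot\mid h(\cT)>1/(2A))$. We take $n$ so large that $r_n+2\veps_n<1/(2A)$.

In both proofs, the rounded level $t_i(a)\in\veps_i\mathbb Z$ is a nondecreasing function of $a$ with at most $2A/\veps_i$ values. By monotonicity, the vector $(t_i(a))_{n\leq i\leq j}$ takes at most $2Aj/\veps_j$ values. We set
$$q_n=\sum_{j\geq n}\frac{2A(j+1)}{\veps_{j+1}}\,e^{-j^3},\qquad\textrm{and note that }\sum_nq_n<\infty .$$

\subsection{Proof of Theorem \ref{lower}.}

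Let $t_j=t_j(a)$ be the point of $\veps_j\mathbb Z$ in $[a-r_j-2\veps_j,\ a-r_j-\veps_j)$. Since $2\veps_{j+1}\leq\veps_j$, we have
$$0<t_{j+1}-t_j\leq d_j^+\quad(n\leq j<K),\qquad 0<a-t_K\leq d_K^+ .$$
Let $\bt_j$ be the list $(t_n,\dots,t_j)$ with prices $y_n,\dots,y_j$, and let $\bt_{n-1}=\emptyset$. Put
$$M_j=M(\bt_{j-1};t_j,\unu_j)\quad(n\leq j\leq K),\qquad V_K(a)=M_{K+1}=\Phi_{\bt_K}\big(y_K\un_{\{h>d_K^+\}}\big).$$
By Lemmas \ref{averaged} and \ref{order} $(ii)$, $\N[M_{j+1}\mid\cG_{t_j}]\geq M_j$. Lemma \ref{conc} $(i)$, applied given $\cG_{t_j}$, shows that $M_{j+1}\geq(1-\eta_j)M_j-\eta_j$ except with probability $e^{-j^3}$. This event depends on $a$ only through $(t_n,\dots,t_{(j+1)\wedge K})$. A union bound and an iteration over $j$ show that, with probability at least $1-q_n$,
\begin{equation}\label{chainlow}
\forall a\in[1/A,A]\qquad V_K(a)\geq(1-\tau_n)\,\umu_{n,K}\,L_{t_n(a)}-\tau_n .
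\end{equation}
By Fatou's lemma, with probability at least $1-q_n$, (\ref{chainlow}) holds for infinitely many $K\in\cK$.

We next check the deterministic bound
\begin{equation}\label{detlow}
\limsup_{K\to\infty}V_K(a)\leq(1+1/n)^7\,\cH_g(\cT(a)).
\end{equation}
Let $(E_i)$ be a covering of $\cT(a)$ by nonempty subsets of diameter less than $2r_n$, and let $\delta>0$. If $\diam E_i>0$, choose $j(i)\geq n$ with $2r_{j(i)+1}<\diam E_i\leq2r_{j(i)}$. Then
$$y_{j(i)}\leq(1+1/n)^7y_{j(i)+1}\leq(1+1/n)^7g(\diam E_i).$$
For the sets of diameter $0$, choose indices $j(i)\geq n$ whose prices have sum at most $\delta$. Since $t_j<a-r_j$, each $E_i$ lies in a $t_{j(i)}$-cell. By compactness, finitely many of these cells cover $\cT(a)$. Let $K$ exceed their indices. A subtree above $t_K$ of height greater than $d_K^+$ meets $\cT(a)$, so it is contained in one of the corresponding subtrees. Lemma \ref{cut} $(i)$ gives $V_K(a)\leq(1+1/n)^7\sum_ig(\diam E_i)+\delta$, and (\ref{detlow}) follows.

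We combine (\ref{chainlow}), (\ref{detlow}), Lemma \ref{stability} and the Borel--Cantelli lemma. Almost surely, for all large $n$ and all $a\in[1/A,A]$,
$$(1+1/n)^7\,\cH_g(\cT(a))\geq(1-\tau_n)\,\theta_n\,(n\wedge\mu_n)\,L_{t_n(a)}-\tau_n .$$
Since $t_n(a)<a$ and $t_n(a)\to a$, letting $n\to\infty$ completes the proof. \cqfd

\subsection{Proof of Theorem \ref{upper}.}

As $c^*<\infty$, we have $r_K>\veps_K$ for all $K\in\cK$. Fix $n\leq K$ with $K\in\cK$. Call $j\in\{n,\dots,K\}$ \emph{active} if $d_j^->0$. The index $K$ is active. If $j$ is not active, then $\onu_j=\onu_{j+1}$, because $\onu_{j+1}$ is carried by $(0,y_j]$.

For active $j$, let $t_j=t_j(a)$ be the point of $\veps_j\mathbb Z$ in $[a-r_j,\ a-r_j+\veps_j)$. If $j<K$, let $j'$ be the next active index. Then
$$t_{j'}-t_j>d_j^-,\qquad a-t_K>d_K^-,\qquad\onu_j=C_{y_j}U_{d_j^-}\onu_{j'} .$$
In particular $t_j<a$. Let $\bt_j$ be the list of the levels $t_i$, with prices $y_i$, for active $i\leq j$. Put
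$$M_j=M(\bt_{j-1};t_j,\onu_j),\qquad V(a)=\Phi_{\bt_K}\big(y_K\un_{\{h>d_K^-\}}\big).$$

The index $j'$ may be far larger than $j$, so we cannot afford a union bound over the values of $t_{j'}$. We use a maximal inequality instead. Fix an active $j<K$ and a value of $\bt_j$. Let $D$ be the finite set of values of $t_{j'}(a)$ compatible with it, and set
$$Z=\max_{t\in D}M(\bt_j;t,\onu_{j'}).$$
By (\ref{m1}) and Lemma \ref{order} $(ii)$, the variables $M(\bt_j;t,\onu_{j'})$, $t\in D$, form a nonnegative supermartingale. By (\ref{m2}), their conditional means given $\cG_{t_j}$ are at most $M_j$. Hence, given $\cG_{t_j}$, the event $\{Z>(1+\eta_j)M_j\}$ has probability at most $1/(1+\eta_j)$. By Lemmas \ref{averaged} and \ref{conc} $(ii)$,
$$Z\leq e^{2\eta_j}(M_j+2\eta_j)$$
except with probability $e^{-j^3}$. For $j=K$ the same bound holds with $Z=V(a)$, by (\ref{m3}) and Markov's inequality. We take a union bound over $j$ and $\bt_j$, and iterate. With probability at least $1-q_n$,
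\begin{equation}\label{chainup}
\forall a\in[1/A,A]\qquad V(a)\leq e^{2\tau_n}\big(\omu_{n,K}\,L_{t(a)}+2\tau_n\big),
\end{equation}
where $t(a)\in[a-r_n,a)$ is the level of the first active index.

Every subtree above $t_K$ that meets $\cT(a)$ has height greater than $d_K^-$. By Lemma \ref{cut} $(i)$, $\cT(a)$ is therefore covered by cells of total price at most $V(a)$. A $t_j$-cell has diameter less than $2r_j$, so the gauge of its diameter is at most $y_j$. Thus $\cH_g^{(2r_n)}(\cT(a))\leq V(a)$.

Choose $n_i\to\infty$ and $K_i\in\cK$ with $K_i\geq n_i$ and $\omu_{n_i,K_i}\to c^*$. By the Borel--Cantelli lemma, (\ref{chainup}) holds for $(n_i,K_i)$ for all large $i$. The result follows by letting $i\to\infty$. \cqfd

\subsection{End of the proof of Theorem \ref{main}.}

By the branching property, $\N$-a.e.\ the conclusions of Theorems \ref{lower} and \ref{upper} hold for every subtree above every rational level. Let $t<a$ be rational and $S\in\cS_t$. The boundary of $S$ in $\cT$ lies at level $t$, so $\ell^b(S)\to\ell^{a-}(S)$ as $b\uparrow a$.

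If $c^*<\infty$, the finite measures $\cH_g(\,\cdot\cap\cT(a))$ and $c^*\ell^{a-}$ thus agree on $\cT(a)$ and on all $t$-cells with rational $t$. These sets are nested or disjoint, and they generate the Borel sets of $\cT(a)$. So the two measures are equal. If $c^*=\infty$, an open set of positive $\ell^{a-}$-measure contains such a cell of positive $\ell^{a-}$-measure, and this cell has infinite Hausdorff measure.

It remains to identify $c^*$. Set
$$m(r)=\N\big[\cH_g^{(\infty)}(\cT(r))\big].$$
By (\ref{split}) and the branching property, $\N[\cH_g^{(2s)}(\cT(1))]=e^{-\alpha(1-s)}m(s)$. As $s\downarrow0$, the left-hand side increases to $\N[\cH_g(\cT(1))]=c^*e^{-\alpha}$. Hence $m(s)\to c^*$. \cqfd

\section{The value of the constant.}\label{secconst}

\subsection{Comparison lemmas.}

\begin{lem}\label{content}
\begin{itemize}
\item[(i)] For $0<s<r$, one has $m(r)\leq G(r)v(r)$ and
$$G(s)\,u_{r-s}\big(m(s)/G(s)\big)\leq m(r)\leq\N\big[G(r)\wedge m(s)L_{r-s}\big]\leq m(s).$$
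\item[(ii)] Let $w$ be positive and locally absolutely continuous on $(0,r_0]$. Suppose that $w\leq Gv$, and that $w'\leq-w\,\phi(w/G)$ almost everywhere. Then $m\geq w$ on $(0,r_0]$.
\item[(iii)] If $\int_0\phi(1/G(r))\,\ddr r<\infty$, then $c=\infty$.
\item[(iv)] If $\rho_j$ decreases strictly to $0$ and $\sum_j\N\big[(\kappa L_{\rho_j}-G(\rho_{j+1}))_+\big]<\infty$, then $c\geq\kappa$.
\end{itemize}
\end{lem}

\pf $(i)$ Let $F(r)$ be the content of $\cT(r)$. It is at most $G(r)$, and it vanishes when $h(\cT)<r$. This gives the first bound. Let $\Sigma$ be the sum of the contents of the $(r-s)$-cells of $\cT(r)$. A set that meets two such cells costs at least $G(s)$, so
$$G(s)\wedge\Sigma\leq F(r)\leq G(r)\wedge\Sigma .$$
On $(0,\infty)$, the law of $\Sigma$ is $U_{r-s}\nu$, where $\nu$ is the law of $F(s)$, carried by $(0,G(s)]$. The lower bound follows from Lemma \ref{order} $(iii)$. The upper bound is Jensen's inequality given $\cG_{r-s}$.

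$(ii)$ Define $m_\delta$ like $m$, but charging $g(2\delta\vee\diam E)$ for each nonempty set $E$. Then $m_\delta(\delta)=G(\delta)v(\delta)\geq w(\delta)$, and $(i)$ holds for $m_\delta$ when $s\geq\delta$. By (\ref{ubounds}), $\log m_\delta$ is Lipschitz on $[\delta,r_0]$, with derivative at least $-\phi(m_\delta/G)$. So $\log(m_\delta/w)$ has a nonnegative derivative almost everywhere on the set where it is negative. Hence $m_\delta\geq w$ on $[\delta,r_0]$. Finite coverings suffice to compute the content (Section \ref{seccells}), so $m_\delta(r)\downarrow m(r)$ as $\delta\downarrow0$, by dominated convergence.

$(iii)$ Let $B\geq1$. The integral $I(r)=\int_0^r\phi(B/G)$ is finite, since $\phi(B\lambda)\leq B\phi(\lambda)$. For small $r$, we have $r\phi(B/G(r))\leq I(r)<1$, so $B\leq G(r)v(r)$ by (\ref{ubounds}). Applying $(ii)$ to $w=Be^{-I}$ gives $c\geq B$.

$(iv)$ Cover $\cT(1)$ by subsets $E_i$ of diameter less than $2\rho_n<2$. A set with diameter in $[2\rho_{j+1},2\rho_j)$ lies in a $(1-\rho_j)$-cell and costs at least $G(\rho_{j+1})$. Single points can be put in such cells with an arbitrarily small sum of the $G(\rho_{j+1})$. Discarding repeated cells and summing local times, we get
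$$\kappa L_1\leq\sum_ig(\diam E_i)+R_n,\qquad R_n=\sum_{j\geq n}\ \sum_{S\in\cS_{1-\rho_j}}\big(\kappa\ell^1(S)-G(\rho_{j+1})\big)_+ .$$
By the branching property, $\N[R_n]\to0$. Hence $\cH_g(\cT(1))\geq\kappa L_1$ almost everywhere. \cqfd

\begin{lem}\label{trotter}
Let $\psi=\psi_1+\psi_2$ be a sum of two branching mechanisms, where $\psi_1$ satisfies Grey's condition. Let $\N^1$ be the excursion measure of $\psi_1$, and let $b=\sup_\lambda\psi_2(\lambda)/\lambda\in[0,\infty]$. Then, for $t,z>0$,
$$e^{-bt}\,\N^1[L_t\wedge z]\leq\N[L_t\wedge z]\leq\N^1[L_t\wedge z].$$
\end{lem}

\pf Let $P_t$, $P^1_t$, $P_t^2$ be the semigroups of the three branching processes, and let $f\in\cC$ be bounded. At a fixed time, a branching process is a subordinator as a function of its starting point. So these semigroups preserve $\cC$. Jensen's inequality gives $P_s^2f\leq f$. The cumulant of $\psi_2$ satisfies $u_s^2(\lambda)\geq\lambda e^{-bs}$ for all $\lambda$. Thus the $\psi_2$-process started from $x$ is at least $xe^{-bs}$ at time $s$, and $P_s^2f\geq e^{-bs}f$ by concavity.

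The Lie--Trotter formula for the equation $u'=-\psi_1(u)-\psi_2(u)$ gives the convergence of Laplace transforms, so $(P^1_{t/k}P^2_{t/k})^kf\to P_tf$ as $k\to\infty$. Therefore $e^{-bt}P_t^1f\leq P_tf\leq P_t^1f$. Finally, $P_t(x,\cdot)$ is compound Poisson with L\'evy measure $x\N(L_t\in\cdot\,;L_t>0)$. Hence $P_tf(x)/x\to\N[f(L_t)]$ as $x\to0$, and the same holds for $\psi_1$. \cqfd

\subsection{Proof of Theorem \ref{quadratic}.}

Let $g=g_0$ and $\rho_j=q^j$, with $q\in(0,1)$. Then $G(\rho_j)\sim2\rho_j\log j$.

\paragraph{Upper bound.} For $\psi_1(\lambda)=\beta\lambda^2$, the law of $L_t$ on $(0,\infty)$ is $(\beta t)^{-2}e^{-x/(\beta t)}\ddr x$, so $\N^1[L_t\wedge z]=1-e^{-z/(\beta t)}$. Suppose that $c>2/\beta$. Choose $q$ and $\theta$ such that $2/(\beta(1-q)c)<\theta<1$. By Lemmas \ref{content} $(i)$ and \ref{trotter}, for all large $j$,
$$\frac{m(\rho_j)}{m(\rho_{j+1})}\leq1-\exp\Big(-\frac{G(\rho_j)}{\beta(1-q)\rho_j\,m(\rho_{j+1})}\Big)\leq1-j^{-\theta}.$$
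So $m(\rho_j)$ grows faster than any power of $j$. But $v(r)\leq1/(\beta r)$ gives $m(\rho_j)\leq G(\rho_j)v(\rho_j)=O(\log j)$, a contradiction.

\paragraph{Lower bound.} Fix $\beta<\beta'<\beta''$. For $r>0$, take
$$\psi_1(\lambda)=\beta\lambda^2+\int_{(0,r]}\chi(\lambda x)\,\pi(\ddr x),\qquad b(r)=\alpha+\int_{(r,\infty)}x\,\pi(\ddr x).$$
Since $\N[L_r]\leq1=\N^1[L_r]$, Lemma \ref{trotter} gives
$$\N[(L_r-z)_+]\leq r\,b(r)+\N^1[(L_r-z)_+].$$
Put $\theta=1/(\beta''r)$. The function $\psi_1$ is entire. By analytic continuation, $w_t=\N^1[e^{\theta L_t}-1]$ is the solution of $w'=\psi_1(-w)$, $w_0=\theta$, up to its explosion time. We have
$$\psi_1(-w)\leq w^2\Big(\beta+e^{wr}\int_{(0,r]}x^2\pi(\ddr x)\Big).$$
For small $r$, this is at most $\beta'w^2$ whenever $0\leq w\leq2/((\beta''-\beta')r)$. Hence $1/w_t\geq\beta''r-\beta't$ for $t\leq r$. Using $(x-z)_+\leq\theta^{-1}e^{-\theta z}(e^{\theta x}-1)$, we get
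$$\N[(L_r-z)_+]\leq r\,b(r)+\frac{\beta''}{\beta''-\beta'}\,e^{-z/(\beta''r)} .$$
Now $\sum_j\rho_jb(\rho_j)<\infty$, because $\int(x\wedge x^2)\pi(\ddr x)<\infty$. With $r=\rho_j$ and $z=G(\rho_{j+1})/\kappa$, the exponential terms are summable when $\kappa<2q/\beta''$. Lemma \ref{content} $(iv)$ gives $c\geq2q/\beta''$. Let $q\uparrow1$ and $\beta''\downarrow\beta$. \cqfd

\subsection{Proof of Theorem \ref{classif}.}

\paragraph{Proof of $(i)$.} Let $\overline p<p<2$, and define $B$ by $B^{2-p}=4$. Then $\psi(\lambda/B)\geq4B^{-2}\psi(\lambda)$ for large $\lambda$. Set $D_t(\lambda)=\lambda-\N[1\wedge\lambda L_t]$. We have
$$D_t(\lambda)=\lambda(1-e^{-\alpha t})+\N[(\lambda L_t-1)_+],\qquad\lambda-u_t(\lambda)=\lambda(1-e^{-\alpha t})+\N[\chi(\lambda L_t)].$$
Considering separately $x\leq2$ and $x\geq2$, one checks that $\chi(x/B)\leq\frac2B(x-1)_++\frac2{B^2}\chi(x)$. Therefore
$$\lambda/B-u_t(\lambda/B)\leq\tfrac2BD_t(\lambda)+\tfrac2{B^2}\big(\lambda-u_t(\lambda)\big).$$
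Dividing by $t$ and letting $t\to0$, we obtain, for large $\lambda$,
\begin{equation}\label{loss}
\liminf_{t\to0}D_t(\lambda)/t\geq\psi(\lambda)/B .
\end{equation}

Suppose that $c>0$. Then $m\geq m_0>0$ near $0$. Let $s$ be a small point where $G$ is continuous and the monotone function $m$ is differentiable. For small $t$, Lemma \ref{content} $(i)$ gives $m(s+t)\leq m(s)-2G(s)D_t(\lambda)$, with $\lambda=m(s)/(2G(s))$. By (\ref{loss}), almost everywhere near $0$,
\begin{equation}\label{diffineq}
-m'/m\geq\phi(m/G)/(2B).
\end{equation}
If $c<\infty$, integrating (\ref{diffineq}) gives $\int_0\phi(m_0/G)<\infty$, hence $\int_0\phi(1/G)<\infty$. This contradicts Lemma \ref{content} $(iii)$, so no gauge is exact.

If $\underline p>1$, there is $b>0$ such that $\phi(m/G)\geq(m/m_0)^b\phi(m_0/G)$ near $0$. Then (\ref{diffineq}) gives, for small $r_0$,
$$\int_0^{r_0}\phi(m_0/G)\leq2B\int_{m_0}^\infty(x/m_0)^{-b}\,\frac{\ddr x}{x}<\infty.$$
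So $c>0$ forces $\int_0\phi(1/G)<\infty$, and Lemma \ref{content} $(iii)$ completes the test. Corollary \ref{stable} follows by Theorem \ref{main}.

\paragraph{Proof of $(ii)$.} The gauge is built from pairs $(s,z)$ of two types, at which we put $G(s)=z$. A pair of the second type brings $m$ below a known bound. Pairs of the first type then reduce it to a constant.

\smallskip\noindent\emph{First type. For every $B>0$, there are pairs with $s,z$ arbitrarily small such that}
\begin{equation}\label{type1}
\N[(L_{2s}/4-z)_+]\leq e^{-2B},\qquad\N[L_{s/2}\wedge(z/4)]\leq1-e^{-B}.
\end{equation}
Choose $\lambda_k\to\infty$ with $2\psi(\lambda_k)-\lambda_k\psi'(\lambda_k)=o(\psi(\lambda_k))$. The function $2\chi(x)-x\chi'(x)$ is comparable to $x^3\wedge x$. Also $|\chi(\theta x)-\theta^2\chi(x)|\leq C_\theta(x^3\wedge x)$, with $C_\theta$ locally bounded in $\theta$. It follows that $\psi(\theta\lambda_k)/\psi(\lambda_k)\to\theta^2$ locally uniformly.

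Put $s_k=1/\phi(\lambda_k)$. The differential equation for $u$ gives $u_{ts_k}(\theta\lambda_k)/\lambda_k\to\theta/(1+t\theta)$. These functions of $\theta$ are concave, so their derivatives converge too. Hence the law of $\lambda_kL_{ts_k}$ under $L_{ts_k}\cdot\N$ converges weakly to $t^{-2}xe^{-x/t}\ddr x$. Integrating $1\wedge(y/x)$, we get
$$\N[L_{ts_k}\wedge(y/\lambda_k)]\longrightarrow1-e^{-y/t},\qquad t,y>0.$$
So $(s,z)=(s_k,B/\lambda_k)$ satisfies (\ref{type1}) for large $k$.

\smallskip\noindent\emph{Second type. For every $\delta>0$, there is $A>1$ and there are pairs with $s,z$ arbitrarily small such that}
\begin{equation}\label{type2}
\N[(L_{2s}/4-z)_+]\leq\delta,\qquad z\,v(s)=A .
\end{equation}
Let $\Theta(\lambda)=\int_\lambda^\infty\ddr u/\psi(u)$ be the inverse of $v$. By (\ref{growth}), there is $b\in(0,1)$ such that $f(\lambda)=\lambda^b\Theta(\lambda)$ has lower limit $0$ at infinity. Choose $A>1$ with $2A^{-b}/b\leq\delta$. Given $\lambda_0$, take $\lambda_1>\lambda_0$ with $f(\lambda_1)<f(\lambda_0)/A$, and let $\lambda$ maximise $f$ on $[\lambda_0,\lambda_1]$.

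The function $\lambda\Theta(\lambda)=\int_1^\infty\lambda^2\ddr x/\psi(\lambda x)$ is nondecreasing. So $f(\lambda_1)/f(\lambda)\geq\lambda/\lambda_1$, which forces $\lambda_1>A\lambda$. Therefore $f'(\lambda)\leq0$ and $f(A\lambda)\leq f(\lambda)$. These two inequalities read $\phi(\lambda)\Theta(\lambda)\leq1/b$ and $\Theta(A\lambda)\leq A^{-b}\Theta(\lambda)$. Take $z=1/\lambda$ and $s=\Theta(A\lambda)$. Then $zv(s)=A$ and, by (\ref{ubounds}),
$$\N[(L_{2s}-z)_+]\leq1-z\,u_{2s}(1/z)\leq2s\,\phi(\lambda)\leq\delta .$$

\smallskip\noindent\emph{Construction of the gauge.} For $k\geq1$, let $A_k$ correspond to $\delta=2^{-k}$ in (\ref{type2}). Choose an integer $n_k\geq8^k$ with $A_k\exp(-n_k^{1/3})<4$. The $k$-th block consists of $n_k$ pairs of the first type with $B=\frac23\log n_k$, followed by one pair of the second type with $\delta=2^{-k}$. We concatenate the blocks into a sequence $(s_i,z_i)$, choosing the pairs successively so that $s_{i+1}<s_i/2$ and $z_{i+1}<z_i/2$. Let $G$ be equal to $z_i$ on $[2s_{i+1},s_i]$, affine on $[s_{i+1},2s_{i+1}]$, and constant after $s_1$. This defines a continuous gauge.

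Apply Lemma \ref{content} $(iv)$ with $\rho_i=2s_i$ and $\kappa=1/4$. The $k$-th block contributes at most $n_k^{-1/3}+2^{-k}$ to the series, so $c\geq1/4$.

Suppose that $c>4$, so that $m\geq4$ near $0$. By Lemma \ref{content} $(i)$, $m\leq A_k$ at the last pair of the $k$-th block. For large $k$, each pair of the first type in this block satisfies
$$m(s_i)\leq m(s_{i+1})\,\N[L_{s_i/2}\wedge(z_i/4)]\leq(1-n_k^{-2/3})\,m(s_{i+1}).$$
At the first pair of the block we get $m\leq A_k\exp(-n_k^{1/3})<4$, a contradiction. So $1/4\leq c\leq4$.

\paragraph{Proof of $(iii)$.} Take $\alpha=\beta=0$ and $\pi=\sum_{j\geq1}j!\,x_j^{-1}\delta_{x_j}$, where $x_j=\exp(-2^j)$. Then
$$\phi(\lambda)=\sum_jj!\,\frac{\chi(\lambda x_j)}{\lambda x_j},$$
and $\chi(x)/x$ is comparable to $1\wedge x$. Below, $C$ denotes varying absolute constants. For $\lambda\in[1/x_j,1/x_{j+1})$ we have $j!/C\leq\phi(\lambda)\leq C(j+1)!$. Grey's condition follows from $\sum_j2^j/j!<\infty$. At $\lambda=1/(\sqrt j\,x_j)$ and at $2\lambda$, the $j$-th term dominates the sum. Along this sequence $\psi(2\lambda)/\psi(\lambda)\to4$, so $\overline p=2$.

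Suppose that $g$ is exact. We use Lemma \ref{content} $(i)$ with $s\to0$, the bound $1\wedge x\leq2(1-e^{-x})$, and (\ref{ubounds}). They give
$$m(r)\leq\frac{2c}{1+r\phi(c/G(r))}.$$
Since $m(r)\to c$, we have $c/G(r)\leq\lambda_r$ for small $r$, where $\lambda_r$ is defined by $\phi(\lambda_r)=2/r$. Let $j=j(r)$ be such that $\lambda_r\in[1/x_j,1/x_{j+1})$. Then
$$\phi(\lambda_r^2)\leq Cj^2/r,\qquad\log(1/r)\leq Cj^2,\qquad\log\lambda_r\geq2^j.$$
For $r\leq r_0$, with $r_0$ small, it follows that
$$w(r):=2c\exp\Big(\int_r^{r_0}\phi(\lambda_s^2)\,\ddr s\Big)\leq2c\,e^{Cj^4}\leq c\,\lambda_r^{1/2},\qquad\int_{\lambda_r^{3/2}}^{\lambda_r^2}\frac{\ddr u}{\psi(u)}\geq\frac{2^{j-1}r}{Cj^2}\geq r .$$
Hence $w/G\leq\lambda_r^{3/2}\leq v(r)$, and $-w'/w=\phi(\lambda_r^2)\geq\phi(w/G)$. Lemma \ref{content} $(ii)$ gives $m(r_0)\geq2c$, which is impossible since $m\leq c$. \cqfd

\subsection{The whole stable tree.}

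For a continuous doubling gauge, \cite[Proposition 5.1]{DuLG06} states that $\cH_g(\cT)=\infty$ when the series below converges. The following converse was conjectured there; see also \cite{Du10}.

\begin{prop}\label{whole}
Let $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$, and let $g$ be a continuous gauge such that $\sum_{n\geq1}2^{-\gamma n}g(2^{-n})^{1-\gamma}=\infty$. Then $\cH_g(\cT)=0$, $\N$-a.e.
\end{prop}

\pf We write $\kappa$ for varying positive constants that depend only on $\gamma$. Here (\ref{loss}) holds for all $\lambda>0$, and $D_t(1)$ is nondecreasing in $t$. By scaling,
$$\N[L_t\wedge z]=\N[L_{tz^{1-\gamma}}\wedge1]\leq1-\kappa\,(1\wedge tz^{1-\gamma}).$$
For $n\in\mathbb Z$ and $r=2^{-n}$, let $W_n$ be the content of the band $\{\sigma:r\leq d(\rho,\sigma)\leq2r\}$. Put $w_n=\N[W_n]/r$ and $a_n=r^\gamma g(4r)^{1-\gamma}$, so that $\sum_{n\geq0}a_n=\infty$.

The lower half of the band is covered by the bands of index $n+1$ of the subtrees above $r/2$. The upper half is covered by those of the subtrees above $r$. Also $W_n\leq g(4r)$. By Jensen's inequality,
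$$\N[W_n]\leq\N\big[g(4r)\wedge\N[W_{n+1}]L_{r/2}\big]+\N[W_{n+1}].$$
Thus $w_n\leq w_{n+1}\big(1-\kappa(1\wedge a_nw_{n+1}^{\gamma-1})\big)$. Moreover $w_n\leq g(4r)v(r)/r$. For $x_n=w_n^{1-\gamma}\in(0,\infty]$, these bounds give
$$x_n\geq x_{n+1}+\kappa\,(x_{n+1}\wedge a_n),\qquad x_n\geq(\gamma-1)a_n .$$
Use the first inequality if $x_{n+1}\geq(\gamma-1)a_n/2$, and the second otherwise. In both cases $x_n\geq x_{n+1}+\kappa a_n$. Hence $x_n=\infty$ for all $n$. Every band therefore has zero content, and so zero Hausdorff measure. The bands cover $\cT\setminus\{\rho\}$. \cqfd

\end{document}
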